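# Entrainment and Its Breakdown in the Relativistic Parametrically Forced van der Pol Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The locking of the space and time modes of the covariant, parametrically driven van der Pol oscillator in $1+1$ dimensions is studied analytically. In earlier computations the "angular momentum" appeared to vanish whatever the initial data. We prove that below an explicit forcing amplitude every solution with nonzero angular momentum either blows up in finite time or locks exponentially fast. Both alternatives occur on open sets. Near the principal parametric resonance we find the exact threshold for this dichotomy in the limit of weak nonlinearity. At the parameters of the earlier computations we prove that there are solutions whose angular momentum is periodic and never zero. For all parameters, the angular momentum of almost every bounded nonrecurrent solution tends to zero.

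---

In the covariant mechanics of Stueckelberg, Horwitz and Piron [1], the time $t$ is a dynamical variable which evolves, together with $x$, in an invariant parameter $\tau$. For a damped Duffing oscillator of this kind, Schieve and Horwitz [2] found that the generator of boosts (the "angular momentum") decays exponentially, so that $x$ and $t$ become proportional. Ashkenazy, Goren and Horwitz [3] then considered the van der Pol oscillator, whose friction coefficient changes sign. They derived the equation for the angular momentum and noted that it does not by itself imply decay. In their computations the decay nevertheless took place, apparently for all initial conditions, and the remaining motion could be chaotic. We know of no later proof or disproof of this entrainment.

The undriven Euclidean counterpart of the model appears in ref. [4], and $O(N)$ symmetric versions in ref. [5]. Amplitude equations for parametrically driven oscillations with $O(2)$ symmetry were studied in ref. [6]. These systems have a positive definite metric, and hence no timelike region in which the antidamping is unbounded. The relativistic van der Pol equation of ref. [7] is a different, scalar, model.

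In this paper we give conditions under which the entrainment holds globally, and we exhibit two ways in which it fails. The main tools are a Lyapunov function divided by the angular momentum and, for strong forcing, the fixed point index. No numerical integration is used.

The equations of ref. [3] are

$$\ddot u+\gamma\dot u+qu=0\quad(u=x,t),\qquad \gamma=\alpha(x^2-t^2-1),\qquad q=k-f\cos\omega\tau, \tag{1}$$

with $\alpha,k,\omega>0$ and, after a shift of $\tau$, $f\ge0$. We write $\nu=\omega/2$ and $T=\pi/\nu$, and denote the mean over a period by $\langle\cdot\rangle$. The angular momentum (for unit mass) obeys

$$M=t\dot x-x\dot t,\qquad \dot M=-\gamma M. \tag{2}$$

For $t\equiv0$ one is left with the scalar equation

$$\ddot x+\alpha(x^2-1)\dot x+qx=0. \tag{3}$$

Its solutions exist for all $\tau\ge0$, because the friction coefficient is at least $-\alpha$.

We say that *global entrainment* holds if the following is true. Among the initial data with $M\neq0$, those whose solution exists for all $\tau\ge0$ form a nonempty open set. For each of them there is a Lorentz frame in which $x$ and $\dot x$ are bounded and

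$$|t|+|\dot t|+|M|\le Ce^{-\sigma\tau},$$

where $\sigma>0$ depends only on the parameters. In that frame $x$ satisfies eq. (3) up to an exponentially small error. Our results are as follows.

**(a)** *For all parameters, a nonempty open set of solutions blows up in finite time, with $|M|\to\infty$.*

**(b)** *Global entrainment holds, for every $\omega$, if*

$$4f^2<\alpha^2(k-f). \tag{4}$$

**(c)** *Fix $\nu$, $F\ge0$ and $\Delta$, and put $k=\nu^2+\alpha\nu\Delta$, $f=\alpha\nu F$. If $F^2<1+4\Delta^2$, global entrainment holds for all sufficiently small $\alpha$. If $F^2>1+4\Delta^2$, then for all sufficiently small $\alpha$ there is a solution for which $M$ is $T$-periodic and never zero.* The threshold is thus asymptotically

$$f^2=\alpha^2\nu^2+4(k-\nu^2)^2. \tag{5}$$

**(d)** *Let $\mu_1\ge\mu_2$ be the two largest eigenvalues, counted with multiplicity, of $-\mu\ddot u=qu$, $u(\tau+T)=-u(\tau)$. If*

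$$7\alpha^2<9\nu^2(\mu_1-1)(1-\mu_2), \tag{6}$$

*there is a solution for which $M$ is $T$-periodic and never zero. This applies to $k=1$, $\omega=2.466$ with $(\alpha,f)=(1,10)$ and with $(\alpha,f)=(1.149,5)$.* These are the values used in ref. [3] to display the entrainment and the chaos, respectively.

**(e)** *For all parameters, almost every initial condition whose solution is bounded for $\tau\ge0$ is either recurrent under the period map, or satisfies $\int_0^\infty M^2d\tau<\infty$ and $M\to0$.*

It is convenient to use the Lorentz invariants

$$r=x^2-t^2,\qquad s=x\dot x-t\dot t,\qquad w=\dot x^2-\dot t^2.$$

They satisfy the closed system

$$\dot r=2s,\qquad \dot s=w-qr-\gamma s,\qquad \dot w=-2\gamma w-2qs, \tag{7}$$

and $M^2=s^2-rw$. With $y=x-t$ and $z=x+t$ one has $r=yz$, $2s=y\dot z+\dot yz$ and $w=\dot y\dot z$. The invariants therefore fill the region $\Omega=\{s^2\ge rw\}$. Since eq. (1) is linear once $r(\tau)$ is known, a solution exists as long as its invariants do.

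We begin with (a). Let $c=\sqrt{k+f}$, $W=t^2-x^2$ and $v_\pm=(\dot t\pm\dot x)/(t\pm x)$. Consider the open set

$$t>|x|,\qquad v_\pm>c,\qquad \alpha(1+W)>2c,\qquad M\ne0. \tag{8}$$

In this set $t\pm x$ and $W$ increase. Moreover $\dot v_\pm=-v_\pm^2+\alpha(1+W)v_\pm-q$ is positive at $v_\pm=c$, so the inequalities persist. By eq. (7),

$$\ddot W=2(v_+v_--q)W+\alpha(1+W)\dot W\ge\alpha W\dot W.$$

Thus $\dot W\ge\dot W(0)+\frac\alpha2\left(W^2-W(0)^2\right)$, and the solution ceases to exist at a finite $\tau_*$. If $\int_0^{\tau_*}W\,d\tau$ were finite, eq. (1) would be a linear equation with integrable coefficients, and the solution could be continued. The integral therefore diverges, and $|M|\to\infty$ by eq. (2). For both parameter sets in (d), the point $(x,t,\dot x,\dot t)=(0,3,1,12)$ belongs to the set (8).

In order to prove entrainment we put $N=|M|$ and define, for a function $P(\tau,r,s,w)$,

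$$\mathcal LP=\dot P+\gamma P,\qquad\text{so that}\qquad \frac{d}{d\tau}\frac PN=\frac{\mathcal LP}{N}.$$

The dot is the total derivative along eq. (7). Both (b) and the first half of (c) rest on the following criterion.

*Let $q$ be continuous and $T$-periodic, with $0<q_0\le q\le q_1$. Let*

$$P=w+(a_1r+a_2)s+a_3r+B(\tau,r,s,w), \tag{9}$$

*where the $a_j$ are constants, $a_1>0$, and $B$ is $C^1$, $T$-periodic in $\tau$, and satisfies $|B|\le B_0$ on $\Omega$. Suppose that, for some $\epsilon>0$,*

$$\mathcal LP\ge\epsilon(1+M^2)\ \text{ on }\Omega,\qquad P(\tau,0,0,w)<0\ \text{ for }w\le0. \tag{10}$$

*Then global entrainment holds.*

Put $U=P/N$, so that $\dot U\ge\epsilon(N^{-1}+N)\ge2\epsilon$. When $M\ne0$ the zeros of $r$ are simple, since $|s|=N$ there. We call a zero *descending* if $s=-N$. The proof has four steps.

First, a solution with $M\ne0$ that exists for all $\tau\ge0$ has arbitrarily late descending zeros. Suppose that $r=\rho^2$ with $\rho>0$ on a half-line. The function $\ell=\dot\rho+\alpha(\rho^3/3-\rho)$ satisfies

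$$\dot\ell=-q\rho-M^2/\rho^3<0.$$

It is bounded above, and hence so is $\rho$. It cannot tend to $-\infty$, for then $\dot\rho$ would do so. Thus $\int\rho\,d\tau<\infty$ and $\dot\rho$ is bounded, which gives $\rho\to0$. It follows that $\ell$ decreases to zero. But then $\dot\rho=\ell+\alpha\rho(1-\rho^2/3)$ is eventually positive, a contradiction. This argument allows $M=0$, so solutions of eq. (3) also have arbitrarily late zeros.

Suppose instead that $r<0$ on a half-line. Then $N$ increases, and $\eta=s/N$ satisfies

$$\dot\eta=\frac{N(1-\eta^2)}{|r|}+\frac{q|r|}{N}.$$

For $|\eta|\le1$ the right hand side is positive and at least $2\sqrt{q_0(1-\eta^2)}$. If $\eta>-1$ at some instant, then $\eta\ge1$ from some later instant on, and $\dot r\ge2N$ brings $r$ to zero. Otherwise $\eta\le-1$ throughout, and

$$\frac{d}{d\tau}(|r|N)\ge2N^2+\alpha r^2N\ge \mathrm{const}\cdot(|r|N)^{4/3}$$

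by the inequality of the arithmetic and geometric means. This forces blow-up. Both cases are therefore excluded.

Second, there is a constant $w_1$ with the following property. If $r>0$ and $P>0$ between two consecutive zeros of $r$, then $w<w_1$ at the second zero. Indeed, $\dot s=-N^2/r-qr<0$ wherever $s=0$ on this interval. So $r$ has a single maximum, after which $s<0$. Choose $S>0$ with $a_1S>a_3$. Since $w\le s^2/r$, there is an $R>0$ such that $P<0$ whenever $r\ge R$ and $s=-S$. During the descent, therefore, $|s|<S$ as long as $r\ge R$. At the first point of the descent with $r\le R$ we then have $w\le S^2/R$.

On the remainder of the descent, wherever $w>0$,

$$\frac{d}{d\tau}\sqrt{1+w}\le\alpha\sqrt w+q_1|s|\le\frac{\alpha|s|}{\sqrt r}+q_1|s|=-\frac{d}{d\tau}\left(\alpha\sqrt r+\tfrac12q_1r\right).$$

Hence $\sqrt{1+\max(w,0)}+\alpha\sqrt r+q_1r/2$ does not increase, and the bound follows. We take $w_1>B_0+2$.

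Third, call a descending zero *good* if $w<w_1$ and $U>U_*$, where $U_*$ is a large constant. At a good zero

$$U_*N<P\le w_1+|a_2|N+B_0,$$

so that $N=O(1/U_*)$. Also $P>0$ bounds $w$ from below. The second condition in eq. (10) and compactness now give a $w_0>0$ such that $w\ge w_0$ at every good zero, once $U_*$ is large. The invariants at a good zero are those of the state

$$y=0,\qquad z=-2N/\sqrt w,\qquad \dot y=\dot z=\sqrt w.$$

This state is within $O(1/U_*)$ of the data $x=0$, $\dot x=\sqrt w$ for eq. (3). Such data, with $w_0\le w\le w_1$ and any phase of the forcing, form a compact set. Each of the corresponding scalar solutions has a next zero, which is simple, and by compactness these zeros all occur within a common time $L$.

We fix $U_*$ so large that, by continuous dependence, every solution starting at a good zero has three properties. It exists for a further time $L+1$. During this time its invariants stay in a fixed compact set $\mathcal K\subset\{r+w>0\}$. During this time it also has another descending zero, since $r$ becomes positive and $y$ subsequently vanishes.

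The next descending zero is again good, by the second step and the monotonicity of $U$. The zeros so obtained cannot accumulate, because they are simple and the solution extends a time $L+1$ beyond each. A solution with one good zero thus exists for all later $\tau$ and remains in $\mathcal K$.

Conversely, a solution with $M\neq0$ that exists for all $\tau\ge0$ has $U\to\infty$, and so has a good zero by the first two steps. Possessing a good zero is an open condition. It is satisfied by $r=0$, $w=w_1-1$, $s=-N$ with $N$ small.

Fourth, let $P_*$ be the maximum of $P$ on $\mathcal K$, over all phases. After a good zero, $\dot U\ge\epsilon U/P\ge\sigma U$ with $\sigma=\epsilon/P_*$. Hence $N\le P_*/U=O(e^{-\sigma\tau})$.

The vectors $\mathbf y=(y,\dot y)$ and $\mathbf z=(z,\dot z)$ have Euclidean scalar product $r+w$ and determinant $-2M$. Thus $|\mathbf y||\mathbf z|$ is bounded above and away from zero, and the angle between them is $O(N)$. They solve the same linear system with bounded coefficients, so that

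$$\frac{d}{d\tau}\ln\frac{|\mathbf y|}{|\mathbf z|}=O(N).$$

The ratio $|\mathbf y|/|\mathbf z|$ therefore converges at the rate $\sigma$ to a positive limit. A boost $y\to\lambda y$, $z\to z/\lambda$ makes the limit equal to one. In this frame $\mathbf y$ and $\mathbf z$ are bounded, and $2(t,\dot t)=\mathbf z-\mathbf y=O(e^{-\sigma\tau})$. This proves the criterion.

A suitable function is

$$P_\kappa=w+\kappa(r-1)+\tfrac\alpha2(r-2)s,$$

where $\kappa$ is a constant. From eq. (7),

$$\mathcal Lw=-\gamma w-2qs,\qquad \mathcal L(r-1)=2s+\alpha(r-1)^2,$$

$$\mathcal Ls=w-qr,\qquad \mathcal L(rs)=2s^2+rw-qr^2.$$

Adding these and using $rw=s^2-M^2$, we obtain the identity

$$\frac2\alpha\,\mathcal LP_\kappa=M^2+\left(s+\frac{2(\kappa-q)}{\alpha}\right)^2+(2\kappa-q)(r-1)^2+q-\frac{4(\kappa-q)^2}{\alpha^2}. \tag{11}$$

Take $\kappa=k$. Under condition (4) both $q$ and $2k-q$ are positive, and the right hand side is at least $M^2+k-f-4f^2/\alpha^2$. Since also $P_k(0,0,w)=w-k$, the criterion applies and (b) is proved.

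This proof covers any continuous periodic $q$ with $|q-k|\le f$. The amplitudes allowed by eq. (4) approach $k$ as $\alpha\to\infty$. In that class of forcings the limit cannot be improved, since a constant $q<0$ admits the solution $r=1$, $s=0$, $w=q$, with $M^2=-q$.

We turn to (c). Rescaling $\tau$, we may take $\nu=1$, so that $q=1-\alpha h$ with $h=F\cos2\tau-\Delta$. Introduce

$$I=\tfrac12(r+w),\qquad Z=\tfrac12(r-w)-is=Je^{2i\tau},\qquad J=J_1+iJ_2. \tag{12}$$

Then $M^2=|J|^2-I^2$, and $\Omega$ is the region $|I|\le|J|$. Eq. (7) becomes

$$\dot I=\alpha[hs-(r-1)w],\qquad \dot J=\alpha e^{-2i\tau}[(r-1)(I-Z)-ih(I+Z)].$$

Averaging the coefficients of $\alpha$ at fixed $I$ and $J$ (see ref. [8] for the method) gives

$$I'=I-I^2+\tfrac12\left(|J|^2-FJ_2\right),\qquad J'=\left(1-\tfrac12I+i\Delta\right)J-\tfrac i2FI. \tag{13}$$

Solving $J'=0$ for $J$ and substituting, one finds

$$I'=I(1-I)\left(1-\frac{F^2}{(2-I)^2+4\Delta^2}\right).$$

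There is thus an equilibrium at $I=1$, $J=iF/(1+2i\Delta)$. At this point

$$M^2=\frac{F^2}{1+4\Delta^2}-1,$$

and elimination of $J$ shows that the Jacobian determinant is $(F^2-1-4\Delta^2)/4$. If $F^2>1+4\Delta^2$, the equilibrium is nondegenerate and lies inside $\Omega$. The period map is the identity, plus $\pi\alpha$ times the field (13), plus $O(\alpha^2)$. The implicit function theorem gives a nearby fixed point for small $\alpha$, which proves the second half of (c).

Now let $F^2<1+4\Delta^2$. In the variables $(\tau,I,J)$ we have $\mathcal L=\partial_\tau+\alpha\mathcal L_1$, with $\mathcal L_1$ independent of $\alpha$. For a function $\Psi(I,J)$, the mean of $\mathcal L_1\Psi$ is $\bar{\mathcal L}\Psi=\Psi'+(I-1)\Psi$. In particular,

$$\bar{\mathcal L}(2I)=|J|^2-FJ_2,\qquad \bar{\mathcal L}(2J_1)=IJ_1-2\Delta J_2.$$

Put $b=-2\Delta F/(1+4\Delta^2)$. Then $b^2+(F+2b\Delta)^2=F^2/(1+4\Delta^2)<1$, and $\Psi=2I+2bJ_1-(1-b^2)$ satisfies

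$$2\bar{\mathcal L}\Psi=M^2+(J_1+bI)^2+(J_2-F-2b\Delta)^2+(1-b^2)(I-1)^2+1-\frac{F^2}{1+4\Delta^2}. \tag{14}$$

This is positive on $\Omega$. Averaging is valid only on bounded sets, however, so we must join $\Psi$ to a function that works at infinity.

Let $\psi=\arctan s\,\arctan w$. Below, $C$ denotes constants independent of small $\alpha$. Direct differentiation gives

$$\mathcal L\psi\ge\frac{|w|}{1+s^2}-C(1+|r|+|s|).$$

Define

$$P^0=P_{\kappa=1}+b^2+\alpha\psi=2I-(1-b^2)+\alpha\left[\tfrac12(r-2)s+\psi\right].$$

Then $\mathcal LP^0=\alpha g_\alpha$, where $g_\alpha=g_0+O(\alpha)$ on compact sets. The mean of $g_0$ is $\bar{\mathcal L}(2I-1+b^2)$, because the bracket contributes only a $\tau$-derivative to $g_0$. By eq. (11),

$$g_\alpha\ge\tfrac12M^2+\tfrac14(r^2+s^2)+\frac{|w|}{1+s^2}-C.$$

Hence there is an $R_0$, independent of small $\alpha$, such that

$$g_\alpha\ge\tfrac12(1+M^2)\quad\text{on }\Omega\cap\{|J|\ge R_0\}. \tag{15}$$

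Next we cut off the term $2bJ_1$. Let $\zeta(\varrho)$, with $\varrho=|J|$, be smooth and satisfy $0\le\zeta\le1$ and $|\varrho\,d\zeta/d\varrho|\le(1-|b|)/2$. Put $\Psi_\zeta=2I+2b\zeta J_1-(1-b^2)$. On $\Omega$ we have $|IJ_1|\le|J|^2$ and $|J'|\le|J|^2/2+C|J|$. Therefore

$$\bar{\mathcal L}\Psi_\zeta\ge\tfrac12(1-|b|)|J|^2-C(1+|J|),$$

with $C$ independent of $\zeta$. This is positive for $|J|\ge R_1$, for some $R_1\ge R_0$. Choose $\zeta=1$ for $\varrho\le R_1$ and $\zeta=0$ for $\varrho\ge R_2$. Such a choice is possible with $R_2$ large, because $\int^\infty d\varrho/\varrho$ diverges. Together with eq. (14), this gives $\bar{\mathcal L}\Psi_\zeta>0$ throughout $\Omega$.

The function $G=g_0+\mathcal L_1(2b\zeta J_1)$ has mean $\bar G=\bar{\mathcal L}\Psi_\zeta$. Let $Q=\int_0^\tau(\bar G-G)\,d\tau'$, integrated at fixed $I$ and $J$; it is periodic in $\tau$. Let $\chi(|J|)\in[0,1]$ be smooth, equal to one for $|J|\le R_2$ and to zero for $|J|\ge R_2+1$. We take

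$$P=P^0+2b\zeta J_1+\alpha\chi Q,$$

which has the form (9). On the compact part $|J|\le R_2+1$ of $\Omega$,

$$\mathcal LP=\alpha\left[\chi\bar G+(1-\chi)G\right]+O(\alpha^2).$$

The bracket has a positive minimum, since $G=g_0\ge1/2$ wherever $\chi<1$. On the rest of $\Omega$ we have $P=P^0$, and eq. (15) applies. Finally, for $r=s=0$ and $w\le0$,

$$P\le-(1-|b|)|w|-(1-b^2)+O(\alpha)<0.$$

Both conditions (10) hold for small $\alpha$, and (c) is proved.

The parameters of ref. [3] lie far outside this perturbative regime, and for (d) we use a continuation argument. Multiplying $r,s,w$ by $\alpha$ puts eq. (7) in the same form with

$$\gamma=r-\beta,\qquad\beta=\alpha.$$

We let $\beta$ vary in $[0,\alpha]$, and denote the period map of $\xi=(r,s,w)$ by $\Phi_\beta$. The function $Z$ of eq. (12) does not vanish on $\Omega\setminus\{0\}$. It therefore has a winding number along each nonzero $T$-periodic solution in $\Omega$.

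Let $\mathcal S$ be the set of pairs $(\beta,\xi)$ such that $\xi$ is a fixed point of $\Phi_\beta$ with $s^2>rw$ and odd winding number. Let $\mathcal S_\beta$ be its section at $\beta$. We must show that $\mathcal S_\alpha$ is not empty. On $\mathcal S$, eq. (2) gives $\langle\gamma\rangle=0$, that is, $\langle r\rangle=\beta$.

We first show that the solutions in $\mathcal S$ are uniformly bounded. For $0<\delta\le1/2$, let $v>0$ be the periodic function with $2\dot v=\delta\gamma v$ and $\langle v^2\rangle=1$. Put

$$H=w+(2-\delta)\left[\gamma s+\tfrac16(1-\delta)\gamma^3\right].$$

Since $\dot\gamma=2s$, eq. (7) gives

$$\dot H+\delta\gamma H=(2-\delta)\left[2s^2+\tfrac16\delta(1-\delta)\gamma^4-q\gamma r\right]-2qs.$$

The left hand side times $v^2$ is a derivative and has zero mean. With $X=\langle v^2\gamma^2\rangle$ it follows that

$$\langle v^2s^2\rangle+\delta X^2\le\langle v^2(s^2+\delta\gamma^4)\rangle\le C(1+X), \tag{16}$$

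where $C$ is independent of $\delta$, $\beta$ and the solution. Thus $X\le C'/\delta$, and $\langle\dot v^2\rangle=\delta^2X/4\le C'\delta/4$.

Since $v=1$ somewhere, we can fix $\delta$ so small that $|v-1|\le1/2$. Eq. (16) then bounds $\langle s^2\rangle$, and with $\langle r\rangle=\beta$ it bounds $\max|r|$. The second of eqs. (7) gives $\langle w\rangle=\langle qr\rangle$, so $w$ is bounded at some instant. Gronwall's inequality now bounds $w$ everywhere. It then bounds $s$ as well, since $s$ vanishes somewhere.

We next examine the limit points of $\mathcal S$ on the cone $s^2=rw$. They satisfy $\langle r\rangle=\beta\ge0$, so $\xi=0$ implies $\beta=0$. If $\xi\ne0$, then $\beta>0$ and $\xi=(x^2,x\dot x,\dot x^2)$, where

$$\ddot x+\dot\Gamma+qx=0,\qquad \Gamma=\tfrac13x^3-\beta x,\qquad\langle x^2\rangle=\beta.$$

Since $Z=\frac12(x-i\dot x)^2$ has odd winding number, $x(\tau+T)=-x(\tau)$. We show that condition (6) excludes such an $x$.

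On antiperiodic $H^1$ functions use the scalar product $(u,\varphi)=\langle\dot u\dot\varphi\rangle$, and define a self-adjoint operator $K$ by

$$(Ku,\varphi)=\langle\dot u\dot\varphi-qu\varphi\rangle.$$

Condition (6) implies $\mu_2<1<\mu_1$. The spectrum of $K$ consists of the simple eigenvalue $1-\mu_1$ and of points not less than $1-\mu_2$. Hence

$$(K-1+\mu_1)(K-1+\mu_2)\ge0.$$

The equation for $x$ says that the derivative of $Kx$ is $-\Gamma$. In particular $(Kx,x)=-\langle\Gamma\dot x\rangle=0$, and the operator inequality yields

$$\langle\Gamma^2\rangle\ge(\mu_1-1)(1-\mu_2)\langle\dot x^2\rangle. \tag{17}$$

For an upper bound we use the inequality of Sz.-Nagy [9],

$$\int u^6\le\frac4{\pi^2}\left(\int u^2\right)^2\int\dot u^2,\qquad u\in H^1(\mathbb R).$$

Apply it to $x$ between two zeros a distance $T$ apart, extended by zero. It gives $\langle x^6\rangle\le4\beta^2\langle\dot x^2\rangle/\nu^2$. We also have $\langle x^4\rangle\ge\beta^2$ and, by antiperiodicity, $\beta\le\langle\dot x^2\rangle/\nu^2$. Therefore

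$$\langle\Gamma^2\rangle=\tfrac19\langle x^6\rangle-\tfrac23\beta\langle x^4\rangle+\beta^3\le\frac{7\beta^2}{9\nu^2}\langle\dot x^2\rangle.$$

Since $\beta\le\alpha$, this contradicts eqs. (6) and (17). It follows that $\mathcal S\cup\{(0,0)\}$ is compact.

Consider now the neighborhood of $(0,0)$. The form $\langle\dot u^2-qu^2\rangle$ on antiperiodic functions is nondegenerate and has exactly one negative direction. Thus zero lies strictly between the first two antiperiodic eigenvalues of $-d^2/d\tau^2-q$. By the oscillation theorem for Hill's equation [10], the equation $\ddot u+qu=0$ then has Floquet solutions $\phi_\pm$ with multipliers $\Lambda^{\pm1}$, where $\Lambda<-1$.

The eigenvalues of $D\Phi_0(0)$ are consequently $\Lambda^2$, $1$ and $\Lambda^{-2}$. The eigenvalue $1$ belongs to the solution with $r=\phi_+\phi_-$, for which $s^2>rw$ and

$$Z=\tfrac12(\phi_+-i\dot\phi_+)(\phi_--i\dot\phi_-).$$

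Over a period the two factors turn through odd multiples of $\pi$. These multiples are equal, because the factors are never parallel. The winding number is therefore odd.

If nonzero fixed points $(\beta_n,\xi_n)$ tend to $(0,0)$, the solutions divided by $|\xi_n|$ converge, along a subsequence, to a nonzero multiple of this linear solution. Hence every nonzero fixed point near $(0,0)$ belongs to $\mathcal S$. Moreover, $\mathcal S$ is open in the set of all fixed points. In particular, $\mathcal S_0\cup\{0\}$ is a compact isolated set of fixed points of $\Phi_0$.

The fixed point index [11] of this set is zero. To see this, note that $q$ is even, so that for $\beta=0$ eq. (7) is unchanged by $\tau\to-\tau$ together with $\mathcal R(r,s,w)=(-r,s,-w)$. Thus $\Phi_0^{-1}=\mathcal R\Phi_0\mathcal R$. The reflection $\mathcal R$ preserves $\mathcal S_0\cup\{0\}$, so $\Phi_0$ and $\Phi_0^{-1}$ have the same index there. On the other hand,

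$$\mathrm{id}-\Phi_0^{-1}=-(\mathrm{id}-\Phi_0)\circ\Phi_0^{-1}.$$

Since $\Phi_0$ preserves orientation and the dimension is three, the two indices are also opposite.

By compactness and homotopy invariance, $\mathcal S_\beta\cup\{0\}$ still has index zero for small $\beta>0$. The origin is then a nondegenerate fixed point, since its middle eigenvalue is $e^{\beta T}$ and the other two are close to $\Lambda^{\pm2}$. So $\mathcal S_\beta$ has index $\pm1$. Over any interval $[\beta_0,\alpha]$ with $\beta_0>0$, the set $\mathcal S$ is compact and isolated among the fixed points, and the index is constant. Hence $\mathcal S_\alpha$ is not empty.

It remains to check condition (6) for the stated parameters. The numbers $\mu_j$ are the min-max values of $\langle qu^2\rangle/\langle\dot u^2\rangle$, and the trial function $\sin\nu\tau$ gives

$$\nu^2\mu_1\ge k+f/2.$$

For $u=\sum_{j\ \mathrm{odd}}(c_j\cos j\nu\tau+d_j\sin j\nu\tau)$, subject to the single constraint $d_1=0$, we have

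$$2\langle qu^2\rangle=k\sum(c_j^2+d_j^2)-\tfrac12fc_1^2-f\sum(c_jc_{j+2}+d_jd_{j+2}),$$

$$2\langle\dot u^2\rangle\ge\nu^2\Big[c_1^2+9\sum_{j\ge3}(c_j^2+d_j^2)\Big].$$

Use $2|c_1c_3|\le\theta c_1^2+c_3^2/\theta$ with $0<\theta\le1$, and the same inequality with $\theta=1$ for the other products. This gives

$$\nu^2\mu_2\le\max\left\{k-\tfrac12f(1-\theta),\ \tfrac19\left[k+\tfrac12f(1+\theta^{-1})\right]\right\}.$$

Condition (6) reads $\frac79\alpha^2\nu^2<(\nu^2\mu_1-\nu^2)(\nu^2-\nu^2\mu_2)$, and here $k=1$, $\nu^2=1.520289$.

For $(\alpha,f)=(1,10)$ take $\theta=1$. The left side is less than $1.19$, and the right side is at least $(6-\nu^2)(\nu^2-\frac{11}{9})>1.33$.

For $(\alpha,f)=(1.149,5)$ take $\theta=7/8$. The left side is less than $1.57$, and the right side is at least $(\frac72-\nu^2)(\nu^2-\frac{89}{126})>1.61$. This completes the proof of (d).

Statement (e) follows from the classical argument on wandering sets [12], once one observes that $M^2$ measures phase volume. Let $\Phi$ now be the period map of eq. (1) in the four-dimensional phase space. The divergence of the flow is $-2\gamma$, so by eq. (2)

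$$\det D\Phi^n=\frac{M(nT)^2}{M(0)^2}\qquad(M\neq0).$$

Fix an integer $R$ and a ball $V$ from a countable base. Let $A$ be the set of points of $V$ whose solutions stay in the ball of radius $R$ for $\tau\ge0$, and whose iterates $\Phi^n$, $n\ge1$, never lie in $V$. Countably many such sets cover all nonrecurrent initial conditions with bounded solutions.

The images $\Phi^nA$ are disjoint and lie in a fixed ball, so that

$$\int_A\sum_{n\ge0}\det D\Phi^n<\infty.$$

Thus $\sum_nM(nT)^2<\infty$ almost everywhere in $A$. Since $\gamma$ is bounded along these solutions, $|M(\tau)|\le C|M(nT)|$ for $nT\le\tau\le(n+1)T$, and (e) follows.

A recurrent orbit that converges to a closed set must lie in that set. Hence (e) has the following consequence at every parameter value, including those of ref. [3]. Given any compact set of zero volume, such as a periodic orbit, a torus or a strange attractor of dimension less than four, almost every bounded solution whose period-map orbit converges to it has $M\to0$. This is consistent with the entrainment seen in the computations, even though (a) and (d) show that it is not universal.

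We remark finally on the limits of these results. The solutions in (c) and (d) have periodic invariants. The coordinates $x,t$ repeat only up to a Lorentz transformation and need not be bounded. We have not excluded, for strong forcing, a set of recurrent solutions with $M\ne0$ of positive volume. Nor have we proved the positivity of the Lyapunov exponent reported in ref. [3]. The proofs of entrainment make no assumption on whether the motion under eq. (3) is regular or chaotic.

---

[1] E. C. G. Stueckelberg, Helv. Phys. Acta **14**, 588 (1941); L. P. Horwitz and C. Piron, Helv. Phys. Acta **46**, 316 (1973).

[2] W. C. Schieve and L. P. Horwitz, Phys. Lett. A **156**, 140 (1991).

[3] Y. Ashkenazy, C. Goren and L. P. Horwitz, Phys. Lett. A **243**, 195 (1998); chao-dyn/9710010.

[4] R. López-Ruiz, *Symmetry induced dynamics in four-dimensional models deriving from the van der Pol equation*, nlin/0309013.

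[5] C. P. Zelle, R. Daviet, A. Rosch and S. Diehl, *Universal phenomenology at critical exceptional points of nonequilibrium $O(N)$ models*, arXiv:2304.09207.

[6] H. Riecke, J. D. Crawford and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988); D. Walgraef, Europhys. Lett. **7**, 485 (1988).

[7] S. Pérez-González, J. Torregrosa and P. J. Torres, J. Math. Anal. Appl. **439**, 745 (2016).

[8] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[9] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).

[10] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966), Theorem 2.1.

[11] A. Granas and J. Dugundji, *Fixed Point Theory* (Springer, 2003).

[12] E. Hopf, *Ergodentheorie* (Springer, 1937).
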